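# Formality of Hamiltonian Reductions and the Sign of the Anomaly

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** The derived Hamiltonian reduction of a symplectic representation $V$ of a reductive group is the invariant part of the Koszul complex of the moment map. Beem and Garner proved that this differential algebra is formal when the trace form of $V$ is exactly twice the Killing form, which is the condition for a quantum BRST differential to exist. We prove formality whenever the trace form is at least twice the Killing form, and we show that it can fail otherwise. The tool is a Kähler identity for a BRST operator whose square need not vanish. The identity also gives a vanishing theorem for BRST cohomology on arc spaces, a sharp restriction on the representations occurring in Koszul homology, and a flatness theorem for the residual moment map.

**Contents**

1. Introduction
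2. The Arc Complex
3. The Anomalous Kähler Identity
4. Vanishing Theorems
5. Formality

## 1. Introduction

Let $K$ be a compact connected Lie group with Lie algebra $\mathfrak k$, and let $G,\mathfrak g$ be the complexifications. Let $V$ be a finite dimensional symplectic representation of $G$ with quadratic moment map $\mu:V\to\mathfrak g^*$. We put

$$\mathrm{Kos}=\mathbf C[V]\otimes\wedge\mathfrak g,\qquad \mathcal K=\mathrm{Kos}^G,$$

where the differential sends $x\in\mathfrak g$ to $\langle\mu,x\rangle$. The differential algebra $\mathcal K$ is the algebra of functions on the derived Hamiltonian reduction [12], and $H_0(\mathcal K)=\mathbf C[\mu^{-1}(0)]^G$. It is *formal* if it is connected to its homology by quasi-isomorphisms of differential algebras. We ask when this happens.

Our answer is in terms of the *anomaly*, the real invariant symmetric form on $\mathfrak k$ given by

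$$\beta(x,y)=\mathrm{tr}_{\mathfrak g}(\mathrm{ad}\,x\ \mathrm{ad}\,y)-\tfrac12\,\mathrm{tr}_V(xy).$$

Both traces are negative semidefinite on $\mathfrak k$, so $\beta$ is positive for large representations. In four dimensional $\mathcal N=2$ gauge theory, the cases $\beta>0$, $\beta=0$, $\beta<0$ are called infrared free, conformal and asymptotically free.

Formality is automatic when the Koszul complex is a resolution, as it is for the cotangent bundle of a 1-large module [7]. Beem and Garner [2] proved formality for $\beta=0$, where higher homology may well be present, and they remark that they know no similar result for derived reductions. They use a Kähler structure on the relative semi-infinite complex, extending work of Banks–Peskin [1] and Frenkel–Garland–Zuckerman [6]. That complex exists only when $\beta=0$. Its classical limit exists for every $V$ and describes local operators of the twisted gauge theory [11]; for $G=SL_2$, $V=0$, its cohomology was computed by Khan [8].

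For $\beta\ne0$ we keep the BRST operator, although it is no longer a differential, and we read its square as a curvature. The operators and the inner product are those of [2]. Nakano identities for current algebras are due to Teleman [14] and Fishel–Grojnowski–Teleman [5]. The idea of comparing two Laplacians to get vanishing in half of the degrees is taken from Verbitsky's work on hyperkähler manifolds [15].

### 1.1. Outline of main results

In section 2 we embed $\mathcal K$ in a complex $\mathcal C$ attached to the arc space of $V$, and compute the square of the BRST operator. Section 3 contains the Kähler identity.

In section 4 we prove that $\mathcal C$ has no cohomology in negative degrees if $\beta>0$, and none in positive degrees if $\beta<0$. The second statement yields a Molien–Weyl formula for the invariants of arc spaces of small representations. For simple $G$ we also show that the higher Koszul homology contains no irreducible representation whose level is below that of $\beta$.

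The main results are in section 5. **If $\beta$ is positive semidefinite, then $\mathcal K$ is formal.** In that case its homology is also free over the moment maps of a torus of additional symmetries. **For $G=Sp_{2n}$, $n\ge2$, acting on two copies of the standard representation, $\mathcal K$ is not formal.**

These results are not a complete classification. When $\beta$ takes negative values, we do not determine which individual representations give formal reductions. For each simple group this leaves only finitely many representations, up to trivial summands.

### 1.2. Notation

Repeated Lie algebra indices $h,i,j,k$ are summed. Sums over mode indices $l,m,n$ are displayed.

| Symbol | Meaning |
|---|---|
| $e_i$ | an orthonormal basis of $\mathfrak k$ for an invariant inner product |
| $f_{ijk}$ | the real, totally skew constants in $[e_i,e_j]=f_{ijk}e_k$ |
| $X_i$ | the matrix of $e_i$ on $V$ |
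| $\tau_{ij}$ | $-\frac12\mathrm{tr}(X_iX_j)$ |
| $\kappa_{ij}$ | $f_{ikh}f_{jkh}$, so that $\beta_{ij}=\tau_{ij}-\kappa_{ij}$ |
| $P^\dagger$ | the Hermitian adjoint of an operator $P$ |
| $\{P,P'\}$ | $PP'+P'P$ |
| $J_\infty Y$ | the arc space of $Y$ |

## 2. The Arc Complex

### 2.1. The differential

Choose coordinates on $V$ in which $K$ acts by unitary matrices and the symplectic form has a real matrix $\Omega$ with $\Omega^t=-\Omega=\Omega^{-1}$. Then $X_i$ is anti-Hermitian, $M_i=\Omega X_i$ is symmetric, and

$$\Omega^tM_i=X_i,\qquad \overline{M_i}=\Omega^tM_i\Omega .\tag{2.1}$$

We normalize the moment map by $\mu_i(q)=\frac12q^tM_iq$.

**Definition 2.1.** *Let $\mathcal A$ be the free supercommutative algebra on the entries of even column vectors $q_n$, $n\ge0$, and on odd elements $b^i_n,c^i_n$, $n\ge1$. The group $G$ acts on it, with $q_n$ the Taylor coefficients of an arc in $V$, and with $b_n,c_n$ in the adjoint representation. Put $\mathcal C=\mathcal A^G$.*

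We write $L^i$ for the action of $e_i$ on $\mathcal A$. Thus $L^iq_n=-X_iq_n$ and $L^ib_n^j=f_{ijk}b_n^k$, and likewise for $c_n$. There are four gradings:

| | weight | length | ghost degree | order |
|---|---|---|---|---|
| $q_n$ | $n+\frac12$ | 1 | 0 | $n$ |
| $c_n$ | $n$ | 1 | 1 | $n$ |
| $b_n$ | $n$ | 1 | $-1$ | $n-1$ |

Each weight space is finite dimensional. Let $\partial_n$ be the column of derivatives with respect to $q_n$, and put

$$A^i_n=\tfrac12\sum_{l+m=n-1}q_l^tM_iq_m\quad(n\ge1),\qquad B^i_n=-\sum_{m\ge0}(X_iq_m)^t\partial_{m+n}\quad(n\ge0).$$

The $A^i_n$ are the equations of $J_\infty\mu^{-1}(0)$, and $B^i_n$ is the action of $e_it^n\in\mathfrak g[t]$ on $\mathbf C[J_\infty V]$. Define an odd derivation $d$ of $\mathcal A$ by

$$dq_n=-\sum_{m=1}^nc^i_mX_iq_{n-m},\qquad dc^k_n=-\tfrac12\sum_{m=1}^{n-1}f_{ijk}c^i_mc^j_{n-m},\qquad db^j_n=A^j_n+\sum_{m=1}^{n-1}f_{ijk}c^i_mb^k_{n-m}.$$

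Then $(\mathcal C,d)$ is the relative cochain complex of $(\mathfrak g[t],\mathfrak g)$ with coefficients in the Koszul complex of the $A^i_n$. It does not depend on the inner product chosen on $\mathfrak k$.

The differential preserves weight and order, and raises length and ghost degree by one. The order zero parts of $\mathcal A$ and $\mathcal C$ are $\mathrm{Kos}$ and $\mathcal K$. Homological degree $s$ there is ghost degree $-s$.

Give $\mathcal A$ the positive definite Hermitian form for which $\|1\|=1$ and

$$q_n^\dagger=\partial_n\ \text{ (entrywise)},\qquad (c^i_n)^\dagger=\frac1n\frac{\partial}{\partial c^i_n},\qquad (b^i_n)^\dagger=n\frac{\partial}{\partial b^i_n}.$$

It is $K$ invariant, and all four gradings are orthogonal. The Hodge decomposition therefore holds in each weight space. In particular, cohomology is represented by the kernel of $\Delta=\{d,d^\dagger\}$.

### 2.2. Currents

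For $m\ge1$ put

$$J^i_m=B^i_m+A^{i\dagger}_m,\qquad J^i_0=B^i_0,\qquad J^i_{-m}=A^i_m-B^{i\dagger}_m .\tag{2.2}$$

These are the usual currents of symplectic bosons. We verify their relations in order to fix the signs.

**Lemma 2.2.** $[J^i_m,J^j_n]=f_{ijk}J^k_{m+n}+m\,\tau_{ij}\,\delta_{m+n,0}$.

Proof: Put $\hat q_{n+1/2}=q_n$ and $\hat q_{-n-1/2}=-\Omega\partial_n$ for $n\ge0$. The commutators of the entries of $\hat q_r$ with those of $\hat q_s$ form the matrix $-\Omega\,\delta_{r+s,0}$. By (2.1),

$$J^i_m=\tfrac12\sum_{r+s=-m}\hat q_r^{\,t}M_i\hat q_s,$$

with derivatives placed on the right. Hence $[J^i_m,\hat q_r]=-X_i\hat q_{r-m}$.

It follows that $[J^i_m,J^j_n]-f_{ijk}J^k_{m+n}$ commutes with every $\hat q_r$, and so is a scalar on $\mathbf C[J_\infty V]$. By weight, the scalar vanishes unless $m+n=0$. It also vanishes for $m=n=0$. For $m=-n>0$, evaluation on $1$ gives

$$A^{i\dagger}_mA^j_m1=\tfrac m2\,\mathrm{tr}(M_i^\dagger M_j)=m\,\tau_{ij}.\qquad\Box$$

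### 2.3. The BRST operator and its square

For $n\ge1$ put

$$\hat c^i_n=c^i_n,\qquad \hat c^i_{-n}=\frac{\partial}{\partial b^i_n},\qquad \hat b^i_n=b^i_n,\qquad \hat b^i_{-n}=\frac{\partial}{\partial c^i_n}.$$

For nonzero $m,n$ we then have

$$\{\hat b^i_m,\hat c^j_n\}=\delta_{ij}\delta_{m+n,0},\qquad (\hat c^i_n)^\dagger=\frac{\hat b^i_{-n}}{|n|},\qquad (\hat b^i_n)^\dagger=|n|\,\hat c^i_{-n}.\tag{2.3}$$

**Definition 2.3.** *The BRST operator on $\mathcal A$ is*

$$Q=\sum_n\hat c^i_nJ^i_n-\tfrac12\sum_{l+m+n=0}f_{ijk}\,\hat c^i_m\hat c^j_n\hat b^k_l,\tag{2.4}$$

*where all mode indices are nonzero.*

The sums are finite on each vector. The three factors of a cubic term anticommute, because $f_{ijk}=0$ unless $i,j,k$ are distinct.

We have $Q=d+S$, where $S$ lowers length by one. Explicitly,

$$d=\sum_{n\ge1}(\hat c^i_nB^i_n+\hat c^i_{-n}A^i_n)+(\text{cubic terms with two positive indices}),$$

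$$S=\sum_{n\ge1}(\hat c^i_nA^{i\dagger}_n-\hat c^i_{-n}B^{i\dagger}_n)+(\text{cubic terms with one positive index}).$$

The next lemma is the standard anomaly calculation [4][6][9], with the zero modes removed.

**Lemma 2.4.** *On $\mathcal A$ we have*

$$Q^2=\sum_{n\ge1}\hat c^i_n\hat c^j_{-n}\,\bigl(n\beta_{ij}+f_{ijk}L^k\bigr).$$

Proof: Adjoin odd generators $c^i_0$, and put $\hat c^i_0=c^i_0$, $\hat b^i_0=\partial/\partial c^i_0$. Define $\tilde Q$ by (2.4), allowing all integer indices. Put

$$L^i_m=\{\tilde Q,\hat b^i_{-m}\}=J^i_m+I^i_m,\qquad I^i_m=-\sum_nf_{ijk}\hat c^j_n\hat b^k_{-m-n}.$$

Then $[I^i_m,\hat b^j_n]=f_{ijk}\hat b^k_{n-m}$, and the same holds with $\hat c$ in place of $\hat b$. As in Lemma 2.2, the operator $[I^i_m,I^j_n]-f_{ijk}I^k_{m+n}$ is a scalar, which vanishes unless $m=-n\neq0$. For $m>0$,

$$I^j_{-m}1=-\sum_{n=0}^{m-1}f_{jkh}c^k_nb^h_{m-n},\qquad I^i_m(c^k_nb^h_{m-n})=f_{ikh}.$$

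So the scalar is $-m\kappa_{ij}$. Combining this with Lemma 2.2, we get

$$[L^i_m,L^j_n]=f_{ijk}L^k_{m+n}+m\beta_{ij}\delta_{m+n,0}.$$

Since $[\tilde Q^2,\hat b^i_{-m}]=[\tilde Q,L^i_m]$, the Jacobi identity gives

$$\{[\tilde Q^2,\hat b^i_{-m}],\hat b^j_{-n}\}=\{\tilde Q,[L^i_m,\hat b^j_{-n}]\}-[L^i_m,L^j_n]=-m\beta_{ij}\delta_{m+n,0}.$$

The operator $E=\sum_{n\ge1}n\beta_{ij}\hat c^i_n\hat c^j_{-n}$ has the same double brackets with the $\hat b$'s.

Now an operator $Z$ of positive ghost degree which supercommutes with all the $\hat b$'s is zero. Indeed, it suffices to test $Z$ on homogeneous vectors $v$ containing no $b$. By induction on the number of $c$'s in $v$, every $\partial/\partial c^i_n$ kills $Zv$. So $Zv$ contains no $c$, yet it has positive ghost degree, and it must vanish. Applying this observation twice gives $\tilde Q^2=E$.

Finally, let $v\in\mathcal A$. Then $\tilde Qv=Qv+c^k_0L^kv$. The terms of $\tilde Q$ which contain $\hat b_0$ but not $c_0$ add up to

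$$-\sum_{n\ge1}f_{ijk}\hat c^i_n\hat c^j_{-n}\hat b^k_0 .$$

The part of the equation $\tilde Q^2v=Ev$ that is free of $c_0$ is now the asserted formula. $\Box$

## 3. The Anomalous Kähler Identity

Introduce the even derivation $F$ and the odd derivation $\delta$ by

$$F=\sum_{n\ge1}\frac1n\,b^i_n\frac{\partial}{\partial c^i_n},\qquad \delta=[F,d].$$

Both commute with $G$, preserve weight, and lower order by one. In particular $\delta$ vanishes on $\mathrm{Kos}$.

**Lemma 3.1.** $[F,Q]=d^\dagger-S^\dagger$. *In particular, $\delta=-S^\dagger$.*

Proof: For all $n\neq0$ we have

$$[F,\hat c^i_n]=\frac1n\hat b^i_n,\qquad [F,\hat b^i_n]=0.\tag{3.1}$$

By (2.2), the commutator of $F$ with the first sum in (2.4) is

$$\sum_{n\ge1}\frac1n\Bigl(\hat b^i_nA^{i\dagger}_n+\hat b^i_{-n}B^{i\dagger}_n\Bigr)-\sum_{n\ge1}\frac1n\Bigl(\hat b^i_{-n}A^i_n-\hat b^i_nB^i_n\Bigr).$$

By (2.3), these two sums are the adjoints of the corresponding parts of $d$ and $S$.

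The commutator of $F$ with the cubic part of $Q$ is

$$-\sum_{l+m+n=0}\frac1nf_{ijk}\hat c^i_m\hat b^j_n\hat b^k_l=\frac12\sum_{l+m+n=0}\frac m{nl}f_{ijk}\hat c^i_m\hat b^j_n\hat b^k_l.\tag{3.2}$$

Here we have symmetrized in $(j,n)$ and $(k,l)$, and used $\frac1n+\frac1l=-\frac m{nl}$. On the other hand,

$$\Bigl(-\tfrac12f_{ijk}\hat c^i_m\hat c^j_n\hat b^k_l\Bigr)^\dagger=\frac12\frac{|l|}{|mn|}f_{kji}\,\hat c^k_{-l}\hat b^j_{-n}\hat b^i_{-m}.$$

The matching term on the right of (3.2) has $-l/(mn)$ in place of $|l|/|mn|$. The ratio is $-\mathrm{sgn}(lmn)$, which is $+1$ for the cubic terms of $d$ and $-1$ for those of $S$. This proves the first assertion. The second is its component of length $+1$. $\Box$

**Theorem 3.2.** *On $\mathcal A$ we have*

$$\Delta=\{\delta,\delta^\dagger\}+\sum_{n\ge1}\Bigl(b^i_n\frac{\partial}{\partial b^j_n}-c^i_n\frac{\partial}{\partial c^j_n}\Bigr)\Bigl(\beta_{ij}+\frac1nf_{ijk}L^k\Bigr).\tag{3.3}$$

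Proof: By the preceding lemma,

$$[F,Q^2]=\{Q,[F,Q]\}=\{d+S,\ d^\dagger-S^\dagger\}.$$

The length preserving component of the right side is $\Delta-\{\delta,\delta^\dagger\}$. The left side preserves length. By Lemma 2.4, (3.1) and $[F,L^k]=0$, it equals the sum in (3.3). $\Box$

**Remark 3.3.** The operators $f_{ijk}L^k$ belong to the derived algebra of $\mathfrak k$. So they drop out of (3.3) on any vector fixed by $[G,G]$. For $\beta=0$ we recover on $\mathcal C$ the equality of Laplacians in [2].

## 4. Vanishing Theorems

### 4.1. Cohomology of the arc complex

**Theorem 4.1.** *If $\beta$ is positive definite, then $H^p(\mathcal C)=0$ for $p<0$. If $\beta$ is negative definite, then $H^p(\mathcal C)=0$ for $p>0$.*

Proof: Choose the inner product on $\mathfrak k$ so that $\beta_{ij}=\epsilon\,\delta_{ij}$ with $\epsilon=\pm1$. On the part of $\mathcal C$ of ghost degree $p$, equation (3.3) reads

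$$\Delta=\{\delta,\delta^\dagger\}-\epsilon p.$$

The first term is positive semidefinite. So $\Delta$ has no kernel when $\epsilon p<0$. $\Box$

**Example 4.2.** *The adjoint case.* Let $G$ be simple and $V=\mathfrak g\oplus\mathfrak g$, so that $\beta=0$. Let $x^i$ be the order zero coordinates on the first summand. Then $b^i_1x^i$ and $c^i_1x^i$ are cocycles of degrees $-1$ and $1$. Neither is a coboundary, because $d$ raises length by one and $\mathcal C$ has no elements of length one. Thus neither half of Theorem 4.1 extends to $\beta=0$.

Invariants of arc spaces were studied by Linshaw, Schwarz and Song [10]. For the adjoint representation, the higher cohomology in the next statement is nonzero and was computed in [5].

**Corollary 4.3.** *Let $N$ be a finite dimensional representation of $G$ such that $\mathrm{tr}_N(x^2)-\mathrm{tr}_{\mathfrak g}((\mathrm{ad}\,x)^2)>0$ for all nonzero $x\in\mathfrak k$. Then*

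$$H^p(\mathfrak g[t],\mathfrak g;\mathbf C[J_\infty N])=0\qquad(p>0).$$

*The Hilbert series of $\mathbf C[J_\infty N]^{\mathfrak g[t]}$, with $u$ recording degree and $z$ recording order, is*

$$\int_K\frac{\prod_{n\ge1}\det(1-z^n\mathrm{Ad}\,g)}{\prod_{n\ge0}\det(1-uz^ng|_{N^*})}\,dg,$$

*where $dg$ is the normalized Haar measure.*

Proof: Take $V=N\oplus N^*$. The hypothesis says that $\beta$ is negative definite. Grade $\mathcal C$ by the number of $b$'s plus the number of coordinates on $J_\infty N^*$. Since $\mu$ is bilinear, $d$ preserves this grading. The degree zero summand is $C^*(\mathfrak g[t],\mathfrak g;\mathbf C[J_\infty N])$, so Theorem 4.1 gives the vanishing. The integral is the Euler characteristic of that summand. $\Box$

### 4.2. Koszul homology

**Corollary 4.4.** *If $\beta$ is positive definite, then $\mathcal K\to\mathbf C[\mu^{-1}(0)]^G$ is a quasi-isomorphism. The Hilbert series of the target is*

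$$\int_K\frac{\det(1-u^2\mathrm{Ad}\,g)}{\det(1-ug|_V)}\,dg.$$

Proof: Apply Theorem 4.1 to the order zero summand of $\mathcal C$, and take the Euler characteristic. $\Box$

No flatness of $\mu$ is assumed here. For simple $G$ we can say more. Normalize the inner product so that the highest root $\theta$ has $(\theta,\theta)=2$, and write $\beta_{ij}=\ell\,\delta_{ij}$.

**Theorem 4.5.** *Let $G$ be simple. If $(\lambda,\theta)<\ell$, then the irreducible representation $V_\lambda$ does not occur in $H_s(\mathrm{Kos})$ for any $s>0$.*

Proof: The dual of $V_\lambda$ satisfies the same inequality. So it suffices to show that $(\mathrm{Kos}\otimes V_\lambda)^G$ has no homology in positive degrees. Give $V_\lambda$ an invariant Hermitian form, and let $T^k$ be the action of $e_k$ on it. On invariant vectors we have $L^k=-T^k$. Moreover

$$f_{ijk}\,b^i_1\frac{\partial}{\partial b^j_1}=-\mathrm{ad}^k,$$

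where $\mathrm{ad}^k$ is the action of $e_k$ on $\wedge\mathfrak g$. In homological degree $s$, equation (3.3) therefore gives

$$\Delta\ \ge\ s\ell+\mathrm{ad}^k\otimes T^k.$$

Let $C(\nu)$ be the eigenvalue of the Casimir element $-e_ke_k$ on $V_\nu$. On a constituent $V_\nu$ of $\mathfrak g\otimes V_\lambda$, the operator $\mathrm{ad}^k\otimes T^k$ acts by

$$-\tfrac12\bigl(C(\nu)-C(\lambda)-C(\theta)\bigr)\ \ge\ -(\lambda,\theta),$$

since $C(\nu)\le C(\lambda+\theta)=C(\lambda)+C(\theta)+2(\lambda,\theta)$. On $\wedge^s\mathfrak g\otimes V_\lambda\subset\mathfrak g^{\otimes s}\otimes V_\lambda$, the operator is a sum of $s$ such terms. Hence

$$\Delta\ \ge\ s\bigl(\ell-(\lambda,\theta)\bigr)>0.\qquad\Box$$

**Example 4.6.** *Binary cubics.* Let $G=SL_2$ and $V=S^3\mathbf C^2$. Then $\tau_{ij}=5\delta_{ij}$ and $\kappa_{ij}=4\delta_{ij}$, so $\ell=1$. The components of $\mu$ are the three quadrics defining the cone over the twisted cubic. That cone has codimension two, so $\mu$ is not flat. Corollary 4.4 applies nonetheless. The two linear syzygies of the quadrics span a copy of $\mathbf C^2$ in $H_1(\mathrm{Kos})$, and for this representation $(\lambda,\theta)=1=\ell$. Thus the inequality in Theorem 4.5 is sharp.

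## 5. Formality

### 5.1. Nonnegative anomaly

**Theorem 5.1.** *Suppose $\beta$ is positive semidefinite. Let $\mathcal H\subset\mathcal K$ be the kernel of $\Delta$. Then its orthogonal complement $\mathcal H^\perp\subset\mathcal K$ is an ideal. Consequently $\mathcal K$ is formal, and there is a surjective quasi-isomorphism of differential algebras*

$$(\mathcal K,d)\longrightarrow(H(\mathcal K),0).$$

*Moreover, $H_s(\mathcal K)=0$ for $s>\dim\ker\beta$.*

Proof: The argument is modelled on the one for Kähler manifolds [3]. We describe the harmonic elements by two conditions, each of which expresses orthogonality to an ideal.

Put $\mathfrak k_0=\ker\beta$ and $\mathfrak k_+=\mathfrak k_0^\perp$. Both are ideals of $\mathfrak k$. Choose the orthonormal basis $e_i$ to diagonalize $\beta$, with eigenvalues $\beta_i\ge0$. For $v\in\mathcal K$ we have $\delta v=0$, so (3.3) gives

$$\|dv\|^2+\|d^\dagger v\|^2=\|\delta^\dagger v\|^2+\sum_i\beta_i\Bigl\|\frac{\partial v}{\partial b^i_1}\Bigr\|^2.\tag{5.1}$$

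Hence $v\in\mathcal H$ if and only if the following two conditions hold:

1. $\delta^\dagger v=0$;
2. $v$ involves no $b^i_1$ with $e_i\in\mathfrak k_+$.

The last assertion of the theorem follows from (2).

Let $\mathcal C_{(1)}$ be the order one part of $\mathcal C$, and put $\mathcal I_1=\delta\,\mathcal C_{(1)}\subset\mathcal K$. Since $\delta$ is a derivation vanishing on $\mathcal K$, we have $v\,\delta w=\pm\delta(vw)$ for homogeneous $v\in\mathcal K$ and $w\in\mathcal C_{(1)}$. So $\mathcal I_1$ is an ideal of $\mathcal K$. Since $\delta^\dagger\mathcal K\subset\mathcal C_{(1)}$, condition (1) says that $v\perp\mathcal I_1$.

Next, grade $\mathcal K$ by the number of factors $b^i_1$ with $e_i\in\mathfrak k_+$. This is possible because $\mathfrak k_+$ is an ideal. The part $\mathcal I_2$ of positive degree is an ideal of $\mathcal K$, and condition (2) says that $v\perp\mathcal I_2$.

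The weight spaces are finite dimensional, so $\mathcal H^\perp=\mathcal I_1+\mathcal I_2$. This is an ideal. By the Hodge decomposition, it also equals $d\mathcal K\oplus d^\dagger\mathcal K$, which is an acyclic subcomplex containing $d\mathcal K$. Therefore $\mathcal K\to\mathcal K/\mathcal H^\perp$ is a quasi-isomorphism onto an algebra with zero differential. $\Box$

**Remark 5.2.** By Remark 3.3, the theorem and the description (1), (2) of harmonic elements remain valid with $\mathcal K$ replaced by $\mathrm{Kos}^{G_1}$, for any closed subgroup $G_1\subset G$ containing $[G,G]$.

**Corollary 5.3.** *Let $G$ be simple. Up to adding trivial summands, all but finitely many symplectic representations of $G$ have a formal derived reduction.*

Proof: Here $\beta$ is a multiple of a definite form. It is negative only if the Dynkin index of $V$ is less than twice that of $\mathfrak g$. Only finitely many representations without trivial summands satisfy this bound. $\Box$

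### 5.2. Flatness of the residual moment map

Let $T$ be a compact torus of symplectic automorphisms of $V$ commuting with $K$. Assume that its Lie algebra $\mathfrak t\subset\mathrm{End}\,V$ meets the image of $\mathfrak k$ only in $0$. Let $\nu_1,\dots,\nu_r\in\mathbf C[V]^G$ be the components of the moment map of $T$. They make $H(\mathcal K)$ a module over a polynomial ring $R$ in $r$ variables.

**Theorem 5.4.** *If $\beta$ is positive semidefinite, then $H(\mathcal K)$ is a free $R$ module. In particular, the residual moment map*

$$\mathrm{Spec}\,\mathbf C[\mu^{-1}(0)]^G\longrightarrow\mathfrak t_{\mathbf C}^*$$

*is flat.*

Proof: Let $\tilde\beta$ be the anomaly of $K\times T$ acting on $V$. Write

$$\mathfrak k\oplus\mathfrak t=[\mathfrak k,\mathfrak k]\oplus\mathfrak a,$$

where $\mathfrak a$ is the center. The two summands are $\tilde\beta$ orthogonal, by invariance. On the first, $\tilde\beta=\beta$. On the second, $\tilde\beta=-\frac12\mathrm{tr}_V$, which is positive semidefinite, and whose kernel consists of the elements acting as zero on $V$. By our assumption on $\mathfrak t$, these elements lie in $\mathfrak k$. Thus $\tilde\beta$ is positive semidefinite and $\ker\tilde\beta\subset\mathfrak k$.

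The $G$ invariant part of the Koszul complex for $K\times T$ is

$$\tilde{\mathcal K}=\mathcal K\otimes\wedge(\eta_1,\dots,\eta_r),\qquad d\eta_\alpha=\nu_\alpha .$$

Choose the inner product so that $\mathfrak k\perp\mathfrak t$. Then $\mathfrak t\subset(\ker\tilde\beta)^\perp$. By Remark 5.2 and condition (2), the harmonic elements of $\tilde{\mathcal K}$ contain no $\eta_\alpha$. So the map $H(\mathcal K)\to H(\tilde{\mathcal K})$ is surjective.

The quasi-isomorphism $\mathcal K\to H(\mathcal K)$ of Theorem 5.1 is multiplicative, hence $R$ linear. Tensoring it with the Koszul complex on the $\nu_\alpha$ gives

$$H(\tilde{\mathcal K})\cong\bigoplus_{s\ge0}\mathrm{Tor}^R_s(H(\mathcal K),\mathbf C).$$

The image of $H(\mathcal K)$ lies in the summand $s=0$. Surjectivity therefore forces $\mathrm{Tor}_1^R(H(\mathcal K),\mathbf C)=0$. A graded $R$ module which is bounded below and has this property is free. The same argument applies to the direct summand $H_0(\mathcal K)$. $\Box$

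### 5.3. A reduction which is not formal

Let $U=\mathbf C^{2n}$ with symplectic form $\omega$, and let $G=Sp(U)$. Put $V=U\oplus U$, with the symplectic form

$$\bigl((u,v),(u',v')\bigr)\mapsto\omega(u,v')+\omega(v,u').$$

In the normalization of section 4.2 we have $\ell=1-2(n+1)<0$.

**Theorem 5.5.** *For $n\ge2$, the algebra $\mathcal K$ of this representation has a triple Massey product which does not contain zero. In particular, it is not formal.*

Proof: Identify $\mathfrak g$ with $\mathfrak g^*$ by a suitable multiple of the trace form. The odd generators then form a matrix $b\in\mathfrak{sp}(U)\otimes\wedge^1\mathfrak g$ with $db=\mu$, where

$$\mu\,w=\omega(v,w)\,u+\omega(u,w)\,v .$$

Consider the invariants

$$x=\omega(u,v),\qquad y=\omega(u,bv),\qquad s=\omega(u,bu),\qquad z=\omega(u,b^2u).$$

Using $\mu v=xv$, $\mu u=-xu$ and $d(b^2)=\mu b-b\mu$, we find

$$dx=0,\qquad dy=x^2,\qquad ds=0,\qquad dz=2xs.$$

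So the Massey product $\langle x,x,s\rangle$ is defined. Up to sign it is represented by

$$m=ys-\tfrac12xz,$$

and its indeterminacy is $[x]\,H_2(\mathcal K)+H_1(\mathcal K)\,[s]$.

First, $m\neq0$ in $\mathcal K$. Since $n\ge2$, we can evaluate at linearly independent vectors $u,v$ with $\omega(u,v)=0$. There $m=ys$. As $\xi$ runs through $\mathfrak g$, the form $\omega(\cdot,\xi\,\cdot)$ runs through all symmetric bilinear forms on $U$. Hence $y$ and $s$ are linearly independent at this point, and their exterior product is nonzero.

Give $u,v,b$ the bidegrees $(1,0),(0,1),(1,1)$. The differential preserves bidegree, and $m$ has bidegree $(5,3)$. By the first fundamental theorem for the symplectic group [13][16], $\mathcal K$ is generated by the $\mathrm{tr}\,b^k$ and the $\omega(w,b^kw')$ with $w,w'\in\{u,v\}$. We have

$$\mathrm{tr}\,b=\mathrm{tr}\,b^2=0,\qquad\omega(u,u)=0,\qquad\omega(v,bu)=y,\qquad\omega(u,b^3u)=0.$$

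The last equality holds because $\omega(u,e_ie_je_ku)$ is symmetric in $i,k$, while $b^ib^jb^k$ is skew. It follows that:

- $\mathcal K_1$ in bidegree $(2,2)$ is spanned by $y$;
- $\mathcal K_2$ in bidegree $(4,2)$ is spanned by $z$;
- $\mathcal K_3$ in bidegree $(5,3)$ is zero.

By the third statement, $m$ is not a boundary. Since $dy$ and $dz$ are nonzero, the first two statements show that $H_1(\mathcal K)$ vanishes in bidegree $(2,2)$ and that $H_2(\mathcal K)$ vanishes in bidegree $(4,2)$. The indeterminacy is a bigraded subspace, and we have just shown that its component of bidegree $(5,3)$ is zero. Thus $\langle x,x,s\rangle$ does not contain zero. In a formal differential algebra, every triple Massey product that is defined contains zero. $\Box$

**Remark 5.6.** In this example $x$ is a multiple of the moment map of the circle scaling $u$ and $v$ oppositely, and $x^2=0$ in $H_0(\mathcal K)$. So the hypothesis on $\beta$ cannot be dropped from Theorem 5.4 either.

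## References

[1] T. Banks and M. Peskin, Gauge invariance of string fields, Nucl. Phys. B264 (1986) 513–547.

[2] C. Beem and N. Garner, On the semi-infinite cohomology of graded-unitary vertex algebras, arXiv:2509.10364.

[3] P. Deligne, P. Griffiths, J. Morgan, and D. Sullivan, Real homotopy theory of Kähler manifolds, Invent. Math. 29 (1975) 245–274.

[4] B. Feigin, The semi-infinite homology of Kac–Moody and Virasoro Lie algebras, Russian Math. Surveys 39 (1984) No. 2, 155–156.

[5] S. Fishel, I. Grojnowski, and C. Teleman, The strong Macdonald conjecture and Hodge theory on the loop Grassmannian, Ann. of Math. 168 (2008) 175–220.

[6] I. Frenkel, H. Garland, and G. Zuckerman, Semi-infinite cohomology and string theory, Proc. Natl. Acad. Sci. USA 83 (1986) 8442–8446.

[7] H.-C. Herbig and G. Schwarz, The Koszul complex of a moment map, J. Symplectic Geom. 11 (2013) 497–508.

[8] A. Khan, Lie algebra cohomology and Seiberg–Witten theory, arXiv:2611.29713.

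[9] B. Kostant and S. Sternberg, Symplectic reduction, BRS cohomology, and infinite-dimensional Clifford algebras, Ann. Physics 176 (1987) 49–113.

[10] A. Linshaw, G. Schwarz, and B. Song, Jet schemes and invariant theory, Ann. Inst. Fourier 65 (2015) 2571–2599.

[11] W. Niu, Local operators of 4d $\mathcal N=2$ gauge theories from the affine Grassmannian, arXiv:2112.12164.

[12] J. Pecharich, The derived Marsden–Weinstein quotient is symplectic, arXiv:1205.6519.

[13] C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976) 306–381.

[14] C. Teleman, Lie algebra cohomology and the fusion rules, Comm. Math. Phys. 173 (1995) 265–311.

[15] M. Verbitsky, Quaternionic Dolbeault complex and vanishing theorems on hyperkähler manifolds, Compositio Math. 143 (2007) 1576–1592.

[16] H. Weyl, The Classical Groups, Princeton University Press, 1939.
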